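\documentclass[11pt,oneside,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks[3]

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bav}[1]{\langle #1\rangle_{\partial}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[]{Complete asymptotics of Robin eigenvalues on domains with outward peaks}
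\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Laplacian with a large negative Robin parameter $-\alpha$ on a domain with an outward peak. For power peaks we show that every eigenvalue has a complete asymptotic expansion. The second term is computed; it is always negative and of order $\alpha^2$. The cross-section need not be Lipschitz, and our condition on the rest of the domain is also necessary. In addition, we find the main term for non-isotropic peaks with regularly varying profiles, and we prove an error estimate of optimal order which is uniform over all negative eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain. This paper concerns the eigenvalues of the Robin problem
\[
-\Delta v=\lambda v\ \text{ in }\Omega,\qquad \partial_\nu v=\alpha v\ \text{ on }\partial\Omega
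\]
in the limit $\alpha\to+\infty$. We use real-valued functions and the weak formulation given by
\[
r_\alpha(v,v):=\int_\Omega|\nabla v|^2\dd\cH^d-\alpha\int_{\partial\Omega}v^2\dd\cH^{d-1},\qquad v\in W^{1,2}(\Omega),
\]
where $\cH^k$ is the Hausdorff measure. We say that the Robin Laplacian is \emph{well defined} if $r_\alpha$ is finite and bounded from below for every $\alpha>0$. In that case the identity
\begin{equation}\label{double}
\|\nabla v\|^2_{L^2(\Omega)}=2r_\alpha(v,v)-r_{2\alpha}(v,v)
\end{equation}
shows that $r_\alpha$ is closed. For the domains considered below, the associated operator $R^\Omega_\alpha$ then has compact resolvent (Lemma~\ref{lem-al}). Eigenvalues are denoted by $\lambda_1\le\lambda_2\le\dots$ and repeated according to multiplicity.

On Lipschitz domains the individual eigenvalues are $O(\alpha^2)$, and we refer to the survey \cite{BFK} for finer results. Levitin and Parnovski \cite{LP} noticed that an outward peak makes them grow faster. Peaks with circular cross-sections were analyzed by Kova\v r\'\i k and Pankrashkin \cite{KP}, and peaks with Lipschitz cross-sections by Pankrashkin, Sk and Vogel \cite{PSV}. We will work with a wider class.

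Put $n:=d-1$ and write $x=(x_1,x')\in\R\times\R^n$. A bounded domain $U\subset\R^k$ is called \emph{almost Lipschitz} if $\cH^{k-1}(\partial U)<\infty$ and $U$ is Lipschitz near $\cH^{k-1}$-almost every boundary point. The outer normal $\nu$ and the traces of Sobolev functions are then defined almost everywhere on $\partial U$.

\begin{definition}\label{def}
Let $\omega\subset\R^n$ be almost Lipschitz. Let $\varphi_1,\dots,\varphi_n\in C^1[0,\delta]$ be positive on $(0,\delta]$, with $\varphi_i(0)=\varphi_i'(0)=0$, and suppose that $B(s):=\mathrm{diag}\big(\varphi_1(s),\dots,\varphi_n(s)\big)$ satisfies $B(s)\overline\omega\subset(-\delta,\delta)^n$ for all $s$. Set
\[
\Omega_a:=\{x:\ 0<x_1<a,\ x'\in B(x_1)\omega\},\qquad 0<a\le\delta.
\]
An almost Lipschitz domain $\Omega$ has a \emph{peak} with cross-section $\omega$ and profiles $\varphi_i$ if $\Omega\cap(-\delta,\delta)^d=\Omega_\delta$. The peak is \emph{isotropic} if all $\varphi_i$ equal one function $\varphi$, and it is a \emph{power peak of order $q$} if $\varphi(s)=s^q$. We call $\Omega$ \emph{Lipschitz outside the tip} if $\omega$ is Lipschitz and $\Omega$ is Lipschitz near every boundary point other than $0$.
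\end{definition}

For functions on $\omega$ and on $\partial\omega$ we write
\[
\av g:=\frac1{\cH^n(\omega)}\int_\omega g\dd\cH^n,\qquad
\bav g:=\frac1{\cH^n(\omega)}\int_{\partial\omega}g\dd\cH^{n-1},\qquad A:=\bav1 .
\]
For $\mu>1$ and $q\in(1,2)$ let $L_{\mu,q}$ be the operator in $L^2((0,\infty),s^\mu\dd s)$ generated by
\[
l(f,f):=\int_0^\infty s^\mu\big(f'^2-s^{-q}f^2\big)\dd s,\qquad
\cD:=\Big\{f\in W^{1,2}_{\rm loc}:\int_0^\infty s^\mu(f'^2+f^2)\dd s<\infty\Big\}.
\]
Its negative spectrum consists of simple eigenvalues $E_1<E_2<\dots$ tending to $0$, see Subsection~\ref{ss1d}. The main theorem of \cite{PSV} states that if $\Omega$ has a power peak of order $q\in(1,2)$ and is Lipschitz outside the tip, then, with $\mu=qn$ and for each fixed $j$,
\begin{equation}\label{old}
\lambda_j(R^\Omega_\alpha)=E_j\,(A\alpha)^{\frac2{2-q}}+O\big(\alpha^{\frac2{2-q}-(q-1)}\big).
\end{equation}

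To measure the influence of the rest of the domain, let $N_a(\alpha)\in[0,\infty]$ be the least constant such that
\[
r_\alpha(v,v)\ge-N_a(\alpha)\|v\|^2_{L^2(\Omega)}\quad\text{for all $v\in W^{1,2}(\Omega)$ vanishing in $\Omega_a$.}
\]
If $\Omega$ is Lipschitz outside the tip, then $N_a(\alpha)\le C_a(1+\alpha^2)$. This follows by a partition of unity from the inequality $\|v\|^2_{L^2(\partial U)}\le C\|v\|_{W^{1,2}(U)}\|v\|_{L^2(U)}$ for bounded Lipschitz domains $U$, see \cite[Thm.~1.5.1.10]{G}. Our main result therefore applies to all domains of \cite{PSV}.

\begin{theorem}\label{thm1}
Let $\Omega$ have a power peak of order $q\in(1,2)$, put $\mu:=qn$, and assume that
\begin{equation}\label{hyp}
N_a(\alpha)=o\big(\alpha^{\frac2{2-q}}\big)\quad\text{for every }a\in(0,\delta).
\end{equation}
Then the Robin Laplacian is well defined, and there are real numbers $e_{j,k}$, depending only on $j,k,q$ and $\omega$, such that for all fixed $j,K\in\N$
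\begin{equation}\label{main}
\lambda_j(R^\Omega_\alpha)=\sum_{k=0}^{K-1}e_{j,k}\,(A\alpha)^{\frac{2-2k(q-1)}{2-q}}+O\Big(\alpha^{\frac{2-2K(q-1)}{2-q}}\Big)\quad\text{as }\alpha\to+\infty.
\end{equation}
Here $e_{j,0}=E_j$ and
\begin{equation}\label{e1}
e_{j,1}=-\int_0^\infty s^\mu\Big[\big\langle|qs^{q-1}f'(s)\,t+A^{-1}f(s)\nabla\Psi|^2\big\rangle+\frac{q^2}{2A}\bav{(t\cdot\nu)^2}\,s^{q-2}f(s)^2\Big]\dd s<0,
\end{equation}
where $t$ is the variable in $\omega$, $f$ is a normalized eigenfunction of $L_{\mu,q}$ for $E_j$, and $\Psi$ is a weak solution of $\Delta\Psi=A$ in $\omega$, $\partial_\nu\Psi=1$ on $\partial\omega$.
\end{theorem}

The term with $k=1$ equals $e_{j,1}A^2\alpha^2$. Hence the remainder in \eqref{old} is exactly of order $\alpha^2$, for every admissible domain and every $j$. For $q>3/2$ the first two terms already give the eigenvalue up to $o(1)$.

The next theorem shows that \eqref{hyp} is necessary even for the main term. It also admits non-isotropic peaks and more general profiles. Let
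\[
m(s):=\cH^n\big(B(s)\omega\big),\qquad V(s):=\frac{\cH^{n-1}\big(\partial(B(s)\omega)\big)}{m(s)}.
\]

\begin{theorem}\label{thm2}
Let $\Omega$ have a peak with $s\varphi_i'(s)/\varphi_i(s)\to q_i\in(1,2)$ as $s\to0$, and put $q:=\max_i q_i$, $\mu:=\sum_i q_i$. For large $\alpha$ let $\ell=\ell(\alpha)$ be the unique small solution of $\alpha\ell^2V(\ell)=1$. The following assertions are equivalent:
\begin{itemize}
\item[(i)] $N_a(\alpha)=o(\ell^{-2})$ for every $a\in(0,\delta)$;
\item[(ii)] the Robin Laplacian is well defined, and $\ell^2\lambda_j(R^\Omega_\alpha)\to E_j$ for every $j\in\N$.
\end{itemize}
They hold if $\Omega$ is Lipschitz outside the tip.
\end{theorem}

Finally, we let $j$ vary with $\alpha$. Denote by $H_\alpha$ the operator in $L^2((0,\delta),m\dd s)$ generated by the form $\int_0^\delta m(f'^2-\alpha Vf^2)\dd s$ on
\[
\cD_m:=\Big\{f\in W^{1,2}_{\rm loc}(0,\delta]:\ f(\delta)=0,\ \int_0^\delta m(f'^2+f^2)\dd s<\infty\Big\}.
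\]

\begin{theorem}\label{thm3}
Let $\Omega$ have an isotropic peak and be Lipschitz outside the tip. Assume that $\varphi\le s\varphi'\le2\varphi$ and that $\varphi(s)/s^2\to\infty$ as $s\to0$. Then the Robin Laplacian is well defined, and there are $C,\alpha_0>0$ such that for all $\alpha>\alpha_0$ and all $j\in\N$
\begin{equation}\label{unif}
\min\{\lambda_j(H_\alpha),0\}-C\alpha^2\le\lambda_j(R^\Omega_\alpha)\le\lambda_j(H_\alpha).
\end{equation}
For a power peak of order $q\in(1,2)$ one has, again for all $\alpha>\alpha_0$ and all $j\in\N$,
\begin{equation}\label{unif2}
\Big|\min\{\lambda_j(R^\Omega_\alpha),0\}-E_j\,(A\alpha)^{\frac2{2-q}}\Big|\le C\alpha^2.
\end{equation}
\end{theorem}

By Theorem~\ref{thm1} the order $\alpha^2$ cannot be lowered. For circular model peaks, bounds uniform in $j$ were obtained in \cite[Sec.~2]{KP}, with a relative error of order $\alpha^{1-q}$ and for the eigenvalues below $-C\alpha^{q+1}$.

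The introduction of \cite{PSV} proposes, among other extensions, the study of non-isotropic peaks, of cross-sections having peaks themselves, and of general profiles. In the first direction, Vogel \cite{V} treated $d=3$, $\omega=(-1,1)^2$ and two power profiles, with a remainder estimate, and he asked about arbitrary Lipschitz cross-sections. Theorem~\ref{thm2} gives the main term in all dimensions: if $\varphi_i(s)=s^{q_i}$ and $\Omega$ is Lipschitz outside the tip, then
\[
\lambda_j(R^\Omega_\alpha)\sim E_j\,(A_*\alpha)^{\frac2{2-q}},\qquad A_*:=\Big\langle\Big(\sum_{i:\,q_i=q}\nu_i^2\Big)^{1/2}\Big\rangle_\partial .
\]
The two other directions are illustrated by the following corollaries. The first of them can be applied repeatedly.

\begin{corollary}\label{cor1}
Let $d\ge3$ and $p,q\in(1,2)$. Let $\omega\subset\R^n$ have a power peak of order $p$ and satisfy the assumptions of Theorem~\ref{thm1} with $p$ in place of $q$. Put $\Omega:=\{x:\,0<x_1<1,\ x'\in x_1^q\omega\}$. If $p<q$, then $\Omega$ satisfies \eqref{hyp}, so \eqref{main} holds. If $p\ge q$, then assertion {\rm(ii)} of Theorem~\ref{thm2} fails.
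\end{corollary}

\begin{corollary}\label{cor2}
Let $\Omega$ be Lipschitz outside the tip and have an isotropic peak with $\varphi(s)=s^2|\log s|^\beta$, $\beta>0$. Then for each $j$ the eigenvalue $\lambda_j(R^\Omega_\alpha)$ is negative for large $\alpha$, and
\[
\log|\lambda_j(R^\Omega_\alpha)|\sim2\Big(\frac{4A\alpha}{(2d-3)^2}\Big)^{1/\beta}.
\]
\end{corollary}

We make no claim about the convergence of the series in \eqref{main}, and Theorem~\ref{thm2} provides no rate.

The cylindrical coordinates and the IMS truncations used below are those of \cite{KP,PV,PSV}. These papers project onto the Robin ground state of the cross-section. We project onto constants and keep part of the transversal energy to absorb the mixed terms, so that the error becomes quadratic in the slope of the peak. The higher terms come from a formal series with Neumann correctors, a classical device for thin domains \cite{MNP}. For the Robin Laplacian on thin planar sectors, a complete expansion was obtained in this way by Khalile and Pankrashkin \cite{KhP}. Here the correctors are constructed in $W^{1,2}(\omega)$ and the residual is estimated in the dual space, which is why $\partial\omega$ needs no smoothness.

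Section~\ref{sec2} contains the preparations. In Section~\ref{sec3} we compare $R^\Omega_\alpha$ with one-dimensional operators and prove Theorem~\ref{thm2}. The formal series is constructed in Section~\ref{sec4} and justified in Section~\ref{sec5}. Section~\ref{sec6} is devoted to Theorem~\ref{thm3}. The letters $C,c$ denote positive constants independent of $\alpha$, of $s$ and of the test functions. In Lemma~\ref{lem-comp} and in the proof of Theorem~\ref{thm3} they are also independent of $j$.

\section{Preparations}\label{sec2}

\subsection{Almost Lipschitz domains}
The second part of the next lemma rests on an inequality of Maz'ya \cite{M}, whose short proof we include.

\begin{lemma}\label{lem-al}
Let $U\subset\R^k$ be almost Lipschitz. Then $\int_{\partial U}x_i\nu_i\dd\cH^{k-1}=\cH^k(U)$ for each $i$. If the trace is bounded from $W^{1,2}(U)$ to $L^2(\partial U)$, then $W^{1,2}(U)$ is compactly embedded in $L^2(U)$.
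\end{lemma}

\begin{proof}
The case $k=1$ is clear, so let $k\ge2$. The set $Z$ of non-Lipschitz boundary points is compact and $\cH^{k-1}$-null. Covering it by finitely many small balls, we find smooth functions $0\le\zeta_h\le1$ vanishing near $Z$, with $\zeta_h\to1$ outside $Z$ and $\|\nabla\zeta_h\|_{L^1}\to0$ as $h\to\infty$. The first claim follows by applying the Gauss formula to $\zeta_hx_i$ and passing to the limit.

Let $u\in W^{1,2}(U)$ be bounded. The extension of $\zeta_hu^2$ by zero has total variation at most $\int_U|\nabla(\zeta_hu^2)|+\int_{\partial U}u^2$. The Sobolev inequality for functions of bounded variation gives, in the limit,
\[
\|u\|^2_{L^{2k/(k-1)}(U)}\le C\Big(\int_U|u||\nabla u|\dd\cH^k+\int_{\partial U}u^2\dd\cH^{k-1}\Big)\le C\|u\|^2_{W^{1,2}(U)}.
\]
By truncation this holds for all $u\in W^{1,2}(U)$. Compactness now follows from H\"older's inequality near $\partial U$ and Rellich's theorem inside $U$.
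\end{proof}

\subsection{Passage to a cylinder}
We denote
\[
\varphi_+:=\max_i\varphi_i,\quad\varphi_-:=\min_i\varphi_i,\quad b:=\max_i|\varphi_i'|,\quad
\|g\|_\omega^2:=\av{|g|^2},\quad\|f\|_m^2:=\int_0^\delta mf^2\dd s.
\]
The map $F(s,t):=(s,B(s)t)$ is a $C^1$ diffeomorphism of $(0,\delta)\times\R^n$ which sends $(0,\delta)\times\omega$ onto $\Omega_\delta$. Its Jacobian is $\det B$, and
\[
(DF)^{-T}(\xi_1,\xi')=\big(\xi_1-B't\cdot B^{-1}\xi',\ B^{-1}\xi'\big).
\]
Gradients are transformed by $(DF)^{-T}$, and the area element of a Lipschitz hypersurface with unit normal $\xi$ is multiplied by $\det B\,|(DF)^{-T}\xi|$. The non-Lipschitz points of $\partial\omega$ generate a null subset of the lateral boundary $\Gamma:=\partial\Omega\cap(-\delta,\delta)^d$. Hence for $v\in W^{1,2}(\Omega)$ and $u:=v\circ F$ we have
\begin{equation}\label{cyl}
\begin{gathered}
\int_{\Omega_\delta}v^2\dd\cH^d=\int_0^\delta m\|u\|_\omega^2\dd s,\qquad
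\int_{\Omega_\delta}|\nabla v|^2\dd\cH^d=\int_0^\delta m(X^2+Y^2)\dd s,\\
\int_\Gamma v^2\dd\cH^{d-1}=\int_0^\delta m\bav{Ju^2}\dd s,
\end{gathered}
\end{equation}
where
\begin{gather*}
X:=\|\partial_su-B't\cdot B^{-1}\nabla_tu\|_\omega,\qquad Y:=\|B^{-1}\nabla_tu\|_\omega,\\
J:=\sqrt{|B^{-1}\nu|^2+(B't\cdot B^{-1}\nu)^2}.
\end{gather*}
In the same way $V=\bav{|B^{-1}\nu|}$. Lemma~\ref{lem-al} gives $\bav{t_i\nu_i}=1$, so $\bav{|\nu_i|}>0$ for all $i$. Therefore
\begin{equation}\label{VJ}
c/\varphi_-\le V\le A/\varphi_-,\qquad |B^{-1}\nu|\le J\le(1+Cb^2)|B^{-1}\nu|.
\end{equation}
If $f\in\cD_m$, and $v$ equals $f(x_1)$ in $\Omega_\delta$ and $0$ elsewhere, then $v\in W^{1,2}(\Omega)$ and
\begin{equation}\label{upper}
\|v\|_{L^2(\Omega)}=\|f\|_m,\qquad r_\alpha(v,v)\le\int_0^\delta m(f'^2-\alpha Vf^2)\dd s.
\end{equation}

We fix smooth functions $\chi_1,\chi_2$ on $[0,\infty)$ with $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ on $[0,\delta/3]$ and $\chi_2=1$ on $[2\delta/3,\infty)$. We also regard them as functions of $x_1$ on $\Omega_\delta$, extended to $\Omega$ by $0$ and $1$ respectively. We abbreviate $N:=N_{\delta/3}$.

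\subsection{Estimates on the cross-section}
Put $\cX:=W^{1,2}(\omega)$ and $\cX_0:=\{w\in\cX:\av w=0\}$. Let $Q(\beta)\ge0$ be the least constant such that
\[
\beta\bav{w^2}\le\|\nabla w\|_\omega^2+Q(\beta)\|w\|_\omega^2\quad\text{for all }w\in\cX_0.
\]

\begin{lemma}\label{lem-cs}
Assume that $N(\alpha)<\infty$ for all $\alpha>0$. Then
\begin{align}
\beta\bav{\psi^2}&\le\|\nabla\psi\|_\omega^2+C\big(1+N(C\beta)\big)\|\psi\|_\omega^2&&\text{for }\psi\in\cX,\ \beta>0,\label{cs1}\\
\|w\|_\omega^2+\bav{w^2}&\le C\|\nabla w\|_\omega^2&&\text{for }w\in\cX_0.\label{cs2}
\end{align}
In particular, $Q(\beta)\le C(1+N(C\beta))$ for all $\beta$, and $Q(\beta)=0$ for small $\beta$.
\end{lemma}

\begin{proof}
Fix a non-zero $\chi\in C_c^\infty(\delta/3,\delta)$ and use $v\circ F=\chi(s)\psi(t)$ in the definition of $N$. By \eqref{cyl},
\[
c\alpha\bav{\psi^2}\le C\|\nabla\psi\|_\omega^2+C(1+N(\alpha))\|\psi\|_\omega^2,
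\]
which is \eqref{cs1}. Thus the trace on $\partial\omega$ is bounded, and $\cX$ is compactly embedded in $L^2(\omega)$ by Lemma~\ref{lem-al}. Since $\omega$ is connected, the Poincar\'e inequality holds, and \eqref{cs2} follows.
\end{proof}

\subsection{One-dimensional operators}\label{ss1d}
Let $G\in C^1(0,a]$ satisfy $G\ge0$ and $G'\ge g>0$, and let $f\in W^{1,2}_{\rm loc}(0,a]$ with $f(a)=0$. Then $\int_\eps^agf^2\le-2\int_\eps^aGff'$, and the Cauchy--Schwarz inequality gives the Hardy inequality
\begin{equation}\label{hardy0}
\int_0^agf^2\dd s\le4\int_0^a\frac{G^2}g f'^2\dd s.
\end{equation}
If $sm'\ge pm$ on $(0,a]$ with some $p>1$, then the choice $G=m/s$ yields
\begin{equation}\label{hardy}
\int_0^a\frac{m}{s^2}f^2\dd s\le\frac4{(p-1)^2}\int_0^amf'^2\dd s.
\end{equation}

Take $m=s^\mu$. Cutting off at infinity, we extend \eqref{hardy} to all $f\in\cD$ with $a=\infty$. Cutting off at zero, we then see that $C_c^\infty(0,\infty)$ is dense in $\cD$. So multiplication by $s^{\mu/2}$ transforms $L_{\mu,q}$ into the Friedrichs extension of
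\[
-\frac{\mathrm d^2}{\mathrm ds^2}+\frac{\mu(\mu-2)}{4s^2}-\frac1{s^q}.
\]
For $\mu=qn$ this is the operator $L_1$ of \cite{PSV}. Its essential spectrum is $[0,\infty)$, and it has infinitely many negative eigenvalues, all of them simple. See \cite[App.~A]{PSV}, where the value of $\mu$ plays no role.

For $\tau\ge0$ consider the following forms on $\cD_m$:
\[
h_{\alpha,\tau}(f,f):=\int_0^\delta m\Big[\frac{f'^2}{1+\tau b^2}-\Big(\alpha(1+\tau b^2)V+\tau\alpha^2\frac{\varphi_+^2}{\varphi_-^2}\Big)f^2\Big]\dd s.
\]
In both of our applications we will check that
\begin{equation}\label{P}
\sup_s\frac{\varphi_+^2}{\varphi_-}<\infty,\qquad\int_0^\delta mVf^2\dd s\le\eps\|f'\|_m^2+C_\eps\|f\|_m^2\quad\text{for all }\eps>0,\ f\in\cD_m.
\end{equation}
Then $\varphi_+^2/\varphi_-^2\le CV$, so $h_{\alpha,\tau}$ is semibounded and closed. Since $V\to\infty$ at $0$, the associated operator $H_{\alpha,\tau}$ has compact resolvent. Its eigenvalues are simple because of the Dirichlet condition at the regular endpoint $\delta$. Note that $H_{\alpha,0}=H_\alpha$.

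\section{Reduction to one dimension and the proof of Theorem~\ref{thm2} (main term)}\label{sec3}

\subsection{A two-sided estimate}

\begin{lemma}\label{lem-comp}
Assume \eqref{P}, and let $N(\alpha)<\infty$ for all $\alpha$. There are $\tau_0,C>0$ with the following property. If
\[
M(\alpha):=\sup_{0<s<\delta}\varphi_+^{-2}\,Q\big(\tau_0\alpha\varphi_+^2/\varphi_-\big)
\]
is finite for all large $\alpha$, then the Robin Laplacian is well defined, and for all $j$ and $\alpha$
\[
\min\{\lambda_j(H_{\alpha,\tau_0}),0\}-M(\alpha)-N(\alpha)-C\le\lambda_j(R^\Omega_\alpha)\le\lambda_j(H_\alpha).
\]
\end{lemma}

\begin{proof}
Let $v\in W^{1,2}(\Omega)$ and decompose
\[
u:=(\chi_1v)\circ F=f+w,\qquad f(s):=\av{u(s,\cdot)}.
\]
We use $X$ and $Y$ for this function $u$. From $f'=\av{\partial_su}$ we obtain $|f'|\le X+CbY$, hence
\begin{equation}\label{fprime}
f'^2\le(1+Cb^2)\big(X^2+\tfrac12Y^2\big).
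\end{equation}
In particular $f\in\cD_m$. Next, \eqref{VJ} gives
\[
\alpha\bav{Ju^2}\le\alpha(1+Cb^2)Vf^2+\frac{C\alpha}{\varphi_-}|f|\bav{|w|}+\frac{C\alpha}{\varphi_-}\bav{w^2}.
\]
We have $\|\nabla_tw\|_\omega\le\varphi_+Y$. By \eqref{cs2} and by the definition of $Q$, for sufficiently large $\tau_0$,
\begin{align*}
\frac{C\alpha}{\varphi_-}|f|\bav{|w|}&\le\frac{Y^2}4+\tau_0\alpha^2\frac{\varphi_+^2}{\varphi_-^2}f^2,\\
\frac{C\alpha}{\varphi_-}\bav{w^2}&\le\frac1{4\varphi_+^2}\cdot\frac{\tau_0\alpha\varphi_+^2}{\varphi_-}\bav{w^2}\le\frac{Y^2}4+M(\alpha)\|w\|_\omega^2.
\end{align*}
We integrate against $m\dd s$ and use \eqref{fprime}. This shows that the boundary integral of $(\chi_1v)^2$ is finite and that
\[
r_\alpha(\chi_1v,\chi_1v)\ge h_{\alpha,\tau_0}(f,f)-M(\alpha)\|v\|^2_{L^2(\Omega)}.
\]
The function $\chi_2v$ vanishes in $\Omega_{\delta/3}$. The IMS formula
\[
r_\alpha(v,v)=\sum_{i=1}^2\Big(r_\alpha(\chi_iv,\chi_iv)-\int_\Omega|\nabla\chi_i|^2v^2\dd\cH^d\Big)
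\]
therefore implies
\[
r_\alpha(v,v)\ge h_{\alpha,\tau_0}(f,f)-\big(M(\alpha)+N(\alpha)+C\big)\|v\|^2_{L^2(\Omega)}.
\]
Since $\|f\|_m\le\|v\|_{L^2(\Omega)}$, the form $r_\alpha$ is bounded from below for large $\alpha$, and by monotonicity for all $\alpha$. The functions $v$ for which $f$ is orthogonal to the first $j-1$ eigenfunctions of $H_{\alpha,\tau_0}$ form a subspace of codimension at most $j-1$. The min-max principle now gives the lower bound. The upper bound follows from \eqref{upper}.
\end{proof}

\subsection{The limit of the one-dimensional operators}
In the rest of this section the profiles are as in Theorem~\ref{thm2}. Then $sm'/m\to\mu$ as $s\to0$. Furthermore,
\[
sV'=-\sum_{i=1}^n\frac{s\varphi_i'}{\varphi_i}V_i,\qquad V_i:=\Big\langle\frac{\varphi_i^{-2}\nu_i^2}{|B^{-1}\nu|}\Big\rangle_\partial,\qquad\sum_{i=1}^nV_i=V.
\]
If $q_i<q$, then $V_i\le A/\varphi_i=o(V)$ by \eqref{VJ}. Hence $sV'/V\to-q$.

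Choose $1<p<\min_i q_i$ and $1<q_-<q<q_+<2$ with $pq_->q_+$. After decreasing $\delta$, which does not affect the assertions of the theorem, we have
\begin{equation}\label{reg}
q_-\le-\frac{sV'}V\le q_+,\qquad\frac{sm'}m\ge p,\qquad s^{q_+}\le\varphi_-\le\varphi_+\le s^p\qquad\text{on }(0,\delta].
\end{equation}
Thus $s^2V$ is strictly increasing and tends to $0$ at $0$. So $\ell(\alpha)$ is uniquely defined for large $\alpha$, and \eqref{P} follows from \eqref{hardy}. Logarithmic differentiation of $\alpha\ell^2V(\ell)=1$ gives
\begin{equation}\label{ell}
\gamma:=\frac2{2-q_-}\le\frac{\mathrm d\log\ell^{-2}}{\mathrm d\log\alpha}\le\frac2{2-q_+}.
\end{equation}
As $\gamma>2$, we have $\alpha^2=o(\ell^{-2})$. So (i) holds if $\Omega$ is Lipschitz outside the tip.

\begin{lemma}\label{lem-lim}
For fixed $\tau\ge0$ and $j\in\N$ one has $\ell^2\lambda_j(H_{\alpha,\tau})\to E_j$ as $\alpha\to+\infty$.
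\end{lemma}

\begin{proof}
The substitution $s=\ell\sigma$ turns $\ell^2H_{\alpha,\tau}$ into the operator in $L^2((0,\delta/\ell),m_\ell\dd\sigma)$ with the form
\[
\int_0^{\delta/\ell}m_\ell\big(P_\ell f'^2-U_\ell f^2\big)\dd\sigma,\qquad m_\ell(\sigma):=\frac{m(\ell\sigma)}{m(\ell)},\qquad P_\ell(\sigma):=\frac1{1+\tau b(\ell\sigma)^2}.
\]
With $V_\ell(\sigma):=V(\ell\sigma)/V(\ell)$, we see from \eqref{VJ} that
\[
0\le U_\ell-\frac{V_\ell}{P_\ell}\le C\Big(\frac{\varphi_+(\ell\sigma)}{\ell\sigma}\Big)^2\sigma^2V_\ell^2.
\]
Hence $m_\ell\to\sigma^\mu$, $P_\ell\to1$ and $U_\ell\to\sigma^{-q}$ locally uniformly on $(0,\infty)$. Also $P_\ell\ge c$, and \eqref{reg} gives
\begin{equation}\label{dom}
U_\ell\le C\sigma^{-q_+}\ \text{ for }\sigma\le1,\qquad U_\ell\le C\sigma^{2-2q_-}\ \text{ for }\sigma\ge1.
\end{equation}
Test functions from $C_c^\infty(0,\infty)$ show that $\limsup\ell^2\lambda_j(H_{\alpha,\tau})\le E_j$.

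For the opposite inequality let $f_{\ell,1},\dots,f_{\ell,j}$ be the first $j$ orthonormal eigenfunctions of the rescaled operator. By \eqref{hardy} and \eqref{dom}, their eigenvalues and the integrals $\int m_\ell(f_{\ell,i}'^2+\sigma^{-2}f_{\ell,i}^2)\dd\sigma$ are bounded. Pass to a sequence along which $\ell^2\lambda_j(H_{\alpha,\tau})$ tends to its lower limit $E\le E_j<0$, and along which $f_{\ell,i}\to g_i$ locally uniformly and weakly in $W^{1,2}_{\rm loc}$.

For a unit vector $y\in\R^j$ put $f_\ell:=\sum y_if_{\ell,i}$ and $g:=\sum y_ig_i$. By \eqref{dom}, the part of $\int m_\ell U_\ell f_\ell^2\dd\sigma$ outside $(\eps,1/\eps)$ is at most $C(\eps^{2-q_+}+\eps^{2q_--2})$. So this integral converges to $\int\sigma^{\mu-q}g^2\dd\sigma$. By lower semicontinuity, $g\in\cD$, $\int\sigma^\mu g^2\dd\sigma\le1$, and
\[
l(g,g)\le E\le E\int_0^\infty\sigma^\mu g^2\dd\sigma.
\]
Since $E<0$, we have $g\ne0$. Thus $g_1,\dots,g_j$ are linearly independent, and the min-max principle gives $E_j\le E$.
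\end{proof}

\subsection{End of the proof}
Assume (i). By Lemmas~\ref{lem-comp} and~\ref{lem-lim}, it suffices to show that $M(\alpha)=o(\ell^{-2})$. The function $\Theta(\beta):=\beta^{-\gamma}\ell(\beta)^{-2}$, continued by a constant to the left, is non-decreasing and satisfies $\Theta(2\beta)\le C\Theta(\beta)$ by \eqref{ell}. Lemma~\ref{lem-cs} and (i) give
\[
Q(\beta)=\kappa(\beta)\beta^\gamma\Theta(\beta),\quad\text{where $\kappa$ is bounded on $(0,\infty)$ and tends to $0$ at infinity.}
\]
The function $z:=\tau_0\varphi_+^2/\varphi_-$ is bounded, so $\Theta(\alpha z)\le C\Theta(\alpha)$. Using $2\gamma-2=\gamma q_-$ and \eqref{reg}, we obtain
\[
\ell^2\varphi_+^{-2}Q(\alpha z)\le C\kappa(\alpha z)\,\varphi_+^{-2}z^\gamma\le C\kappa(\alpha z)\Big(\frac{\varphi_+^{q_-}}{\varphi_-}\Big)^\gamma\le C\kappa\big(\alpha z(s)\big)\,s^{\gamma(pq_--q_+)}.
\]
The last factor is small for small $s$. If $s$ is bounded away from $0$, then $\kappa(\alpha z(s))\to0$ uniformly. Hence $\ell^2M(\alpha)\to0$, and (ii) follows.

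Now assume (ii) and suppose that (i) fails. Then there are $a,c>0$, a sequence $\alpha\to\infty$, and functions $v_\alpha$ vanishing in $\Omega_a$, such that
\[
\ell^2r_\alpha(v_\alpha,v_\alpha)<-c\|v_\alpha\|^2_{L^2(\Omega)}.
\]
Choose $j$ and $E$ with $-c<E_j<E<E_{j+1}$. Choose a $j$-dimensional subspace of $C_c^\infty(0,\infty)$ on which the Rayleigh quotient of $l$ is less than $E$. For $f$ in this subspace and large $\alpha$, the functions $f(x_1/\ell)$ on $\Omega_\delta$ vanish outside $\Omega_{a/2}$. By \eqref{upper} and the convergence of the coefficients in Lemma~\ref{lem-lim}, their Rayleigh quotients for $\ell^2r_\alpha$ are less than $E$. They are orthogonal to $v_\alpha$ both in $L^2(\Omega)$ and with respect to $r_\alpha$. Hence $\ell^2\lambda_{j+1}(R^\Omega_\alpha)\le E<E_{j+1}$ along the sequence, which contradicts (ii). Theorem~\ref{thm2} is proved.

\section{Formal series near the peak}\label{sec4}

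In this section and the next one, $\Omega$ satisfies the assumptions of Theorem~\ref{thm1}. The index $j$ is fixed, and we write $e_k$ for $e_{j,k}$. Now $V=As^{-q}$, so
\[
\ell=(A\alpha)^{-\frac1{2-q}},\qquad\text{and we put}\quad\eta:=\ell^{2q-2}.
\]
Theorem~\ref{thm2} and Lemma~\ref{lem-cs} apply. Our aim is to expand $\ell^2\lambda_j(R^\Omega_\alpha)$ in powers of $\eta$.

\subsection{The rescaled problem}
Let $D:=s\partial_s$ and $T:=q\,t\cdot\nabla_t$. For a smooth function $u:(0,\infty)\to\cX$ we define functions of $s$ with values in the dual space $\cX^*$ by their action on $\psi\in\cX$:
\begin{align*}
(\cN u)(\psi)&:=\av{\nabla_tu\cdot\nabla\psi},\qquad(\cI u)(\psi):=s^2\av{u\psi},\\
(\cM u)(\psi)&:=-\av{\psi\,(D+\mu-1)(D-T)u}-\av{(T\psi)\,(D-T)u},\\
(\cJ(\eta)u)(\psi)&:=A^{-1}s^{2-q}\Big\langle\sqrt{1+\eta s^{2q-2}(q\,t\cdot\nu)^2}\;u\psi\Big\rangle_\partial,\\
(\cJ_iu)(\psi)&:=A^{-1}\tbinom{1/2}{i}s^{2-q+i(2q-2)}\bav{(q\,t\cdot\nu)^{2i}u\psi}.
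\end{align*}
These expressions involve only first derivatives in $t$. All derivatives of $\sqrt{1+z}$ of positive order are bounded for $z\ge0$. So Taylor's formula gives, for $K\ge1$ and all $s,\eta>0$,
\begin{equation}\label{taylor}
\Big\|\cJ(\eta)-\sum_{i<K}\eta^i\cJ_i\Big\|_{\cX\to\cX^*}\le C\eta^Ks^{2-q+K(2q-2)}.
\end{equation}
Set
\[
\cA_\eta:=\eta^{-1}s^{2-2q}\cN+\cM-\cJ(\eta).
\]

Let $v,\tilde v\in W^{1,2}(\Omega)$ vanish outside $\Omega_{2\delta/3}$, and put $u(s):=v(F(\ell s,\cdot))$ and $\tilde u(s):=\tilde v(F(\ell s,\cdot))$. By \eqref{cyl}, $r_\alpha(v,\tilde v)$ equals
\[
\cH^n(\omega)\,\ell^{\mu-1}\int_0^\infty s^{\mu-2}\Big[\av{(D-T)u\,(D-T)\tilde u}+\eta^{-1}s^{2-2q}(\cN u)(\tilde u)-(\cJ(\eta)u)(\tilde u)\Big]\dd s.
\]
If $u$ is smooth with values in $\cX$ and $\tilde u$ vanishes near $s=0$, we can integrate by parts in $s$. For any $\cE\in\R$ this gives
\begin{equation}\label{weak}
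r_\alpha(v,\tilde v)-\ell^{-2}\cE\,(v,\tilde v)_{L^2(\Omega)}=\cH^n(\omega)\,\ell^{\mu-1}\int_0^\infty s^{\mu-2}\big((\cA_\eta-\cE\cI)u\big)(\tilde u)\dd s.
\end{equation}

\subsection{An ordinary differential equation}
For a Banach space $\mathcal Y$ and $\beta\ge0$, let $\cS^\beta(\mathcal Y)$ consist of the smooth functions $u:(0,\infty)\to\mathcal Y$ such that
\[
\|D^ku(s)\|_{\mathcal Y}\le C_{k,K}\,s^\beta(1+s)^{-K}\quad\text{for all }k,K\ge0.
\]
These spaces decrease as $\beta$ grows, and they are invariant under $D$. Multiplication by $s^{\beta'}$ maps $\cS^\beta$ to $\cS^{\beta+\beta'}$. In particular, $\cM$, $\cI$ and $\cJ_i$ map $\cS^0(\cX)$ to $\cS^0(\cX^*)$.

Let $f_0$ be a normalized eigenfunction of $L_{\mu,q}$ for $e_0:=E_j$, and put
\[
\cP f:=-(D+\mu-1)Df-s^{2-q}f-e_0s^2f=s^2\big(-f''-\mu s^{-1}f'-s^{-q}f-e_0f\big).
\]

\begin{lemma}\label{lem-ode}
One has $f_0\in\cS^0(\R)$. If $g\in\cS^\beta(\R)$ with $\beta>0$ and $\int_0^\infty s^{\mu-2}gf_0\dd s=0$, then $\cP f=g$ has a solution $f\in\cS^0(\R)$.
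\end{lemma}

\begin{proof}
Since $\mu>1$, we have $\int s^{\mu-2}g^2\dd s<\infty$. By \eqref{hardy}, the functional $\tilde f\mapsto\int s^{\mu-2}g\tilde f\dd s$ is bounded on $\cD$, and it vanishes at $f_0$. As $e_0$ is a simple isolated eigenvalue, there is $f\in\cD$ with
\begin{equation}\label{odeweak}
l(f,\tilde f)-e_0\int_0^\infty s^\mu f\tilde f\dd s=\int_0^\infty s^{\mu-2}g\tilde f\dd s\quad\text{for all }\tilde f\in\cD.
\end{equation}
Any such $f$ is smooth and solves $\cP f=g$. We show that it belongs to $\cS^0(\R)$. The case $g=0$ then covers $f_0$.

Consider first $s\le1$. The Cauchy--Schwarz inequality gives $|f|\le Cs^{-(\mu-1)/2}$. Functions $\tilde f$ equal to $1$ near $0$ are admissible in \eqref{odeweak}, hence
\[
s^\mu f'(s)=-\int_0^s\sigma^{\mu-2}\big(g+\sigma^{2-q}f+e_0\sigma^2f\big)\dd\sigma.
\]
If $|f|\le Cs^{-\theta}$ with $0\le\theta\le(\mu-1)/2$, it follows that $|Df|\le C(s^\beta+s^{2-q-\theta})$. After integration, $\theta$ can be replaced by $\max\{0,\theta-(2-q)/2\}$. In finitely many steps we find that $f$ and $Df$ are bounded. The equation then shows inductively that all $D^kf$ are bounded.

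At infinity $f$ tends to $0$, because $f\in W^{1,2}(1,\infty)$. Given $K$, for all sufficiently large $s$ we have
\[
-s^{-q}-e_0>0,\qquad s^{-2}\cP(s^{-K})\ge\tfrac12|e_0|s^{-K}.
\]
The maximum principle gives $|f|\le C_Ks^{-K}$. So $f$ and $(s^\mu f')'$ decay faster than any power. By the mean value theorem the same is true of $f'$, and by the equation it is true of all higher derivatives.
\end{proof}

\subsection{The recurrence}
We insert $u=\sum\eta^ku_k$ and $\cE=\sum\eta^ke_k$ into $(\cA_\eta-\cE\cI)u=0$ and collect the powers of $\eta$. The result is
\begin{equation}\label{rec}
\cN u_0=0,\qquad s^{2-2q}\cN u_{k+1}=G_k:=-\cM u_k+\sum_{i=0}^k(\cJ_i+e_i\cI)u_{k-i}\quad(k\ge0).
\end{equation}

\begin{lemma}\label{lem-rec}
The system \eqref{rec} has a solution with $e_0=E_j$, $u_0=f_0$ and
\[
u_k=f_k+w_k,\qquad f_k\in\cS^0(\R),\qquad w_k\in\cS^{2q-2}(\cX_0).
\]
The number $e_1$ is given by \eqref{e1}, and it is negative.
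\end{lemma}

\begin{proof}
By \eqref{cs2} and the Lax--Milgram lemma, $\cN$ is an isomorphism from $\cX_0$ onto $\{G\in\cX^*:G(1)=0\}$. We start with $w_0=0$ and note that $G_0(1)=-\cP f_0=0$.

Let $k\ge1$, and suppose that $u_i,e_i$ have been found for $i<k$ so that $G_{k-1}(1)=0$. Since $G_{k-1}\in\cS^0(\cX^*)$, we can put
\[
w_k:=s^{2q-2}\cN^{-1}G_{k-1}\in\cS^{2q-2}(\cX_0).
\]
Then $s^{2-2q}\cN u_k=G_{k-1}$ for any choice of $f_k$. The next solvability condition, $G_k(1)=0$, reads
\begin{equation}\label{solv}
\cP f_k=e_ks^2f_0+g_k,
\end{equation}
where
\[
g_k:=-(D+\mu-1)\av{Tw_k}+A^{-1}s^{2-q}\bav{w_k}+\sum_{i=1}^k(\cJ_iu_{k-i})(1)+s^2\sum_{i=1}^{k-1}e_if_{k-i}.
\]
The four terms belong to $\cS^{2q-2}$, $\cS^q$, $\cS^q$ and $\cS^2$ respectively, so $g_k\in\cS^{2q-2}(\R)$. With
\[
e_k:=-\int_0^\infty s^{\mu-2}g_kf_0\dd s,
\]
Lemma~\ref{lem-ode} provides a solution $f_k\in\cS^0(\R)$ of \eqref{solv}. This completes the induction.

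We now compute $e_1$. The function $\Psi\in\cX_0$ is defined by $(\cN\Psi)(\psi)=\bav\psi-A\av\psi$. For $\psi\in\cX_0$ we therefore have
\begin{gather*}
G_0(\psi)=Df_0\,\av{T\psi}+A^{-1}s^{2-q}f_0\bav\psi=s^{2-q}\av{\Xi\cdot\nabla\psi},\\
\Xi:=qs^{q-1}f_0'\,t+A^{-1}f_0\nabla\Psi.
\end{gather*}
The field $\Xi$ is the $t$-gradient of a function in $\cX$. Hence $\nabla_tw_1=s^q\Xi$ and $G_0(w_1)=s^2\av{|\Xi|^2}$. An integration by parts in the first term of $g_1$ gives
\begin{align*}
-e_1&=\int_0^\infty s^{\mu-2}\Big[Df_0\,\av{Tw_1}+A^{-1}s^{2-q}f_0\bav{w_1}+f_0\,(\cJ_1f_0)(1)\Big]\dd s\\
&=\int_0^\infty s^{\mu-2}\Big[G_0(w_1)+\frac{q^2}{2A}\bav{(t\cdot\nu)^2}s^qf_0^2\Big]\dd s,
\end{align*}
which is \eqref{e1}. By Lemma~\ref{lem-al} we have $\bav{t\cdot\nu}=n$. So $\bav{(t\cdot\nu)^2}>0$ and $e_1<0$.
\end{proof}

\section{Truncation and the proof of Theorem~\ref{thm1} (complete expansion)}\label{sec5}

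We need a Hardy inequality in the peak. Let $\tilde v\in W^{1,2}(\Omega)$, and decompose $(\chi_1\tilde v)\circ F=f+w$ as in Lemma~\ref{lem-comp}. By \eqref{cs2} we have $\|f+w\|_\cX^2\le C(f^2+s^{2q}Y^2)$. Together with \eqref{hardy} and \eqref{fprime} this yields
\begin{equation}\label{hardy2}
\int_0^\delta s^{\mu-2}\big\|(\chi_1\tilde v)(F(s,\cdot))\big\|_\cX^2\dd s\le C\|\tilde v\|^2_{W^{1,2}(\Omega)}.
\end{equation}
It follows, by cutting off in $x_1$, that the functions vanishing near the tip are dense in $W^{1,2}(\Omega)$.

Fix $K\in\N$ and a smooth function $\chi$ on $[0,\infty)$ which equals $1$ near $0$ and is supported in $[0,\delta/3)$. Put
\[
U:=\sum_{k=0}^K\eta^ku_k,\qquad\cE:=\sum_{k=0}^{K-1}\eta^ke_k,\qquad v\big(F(\ell s,t)\big):=\chi(\ell s)\,U(s)(t),
\]
and let $v=0$ outside $\Omega_\delta$. The functions $U$ and $DU$ belong to $\cS^0(\cX)$, while $\nabla_tU\in\cS^{2q-2}(L^2(\omega))$. Since $\mu>1$, the formulas \eqref{cyl} show that $v\in W^{1,2}(\Omega)$ and that
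\begin{equation}\label{norm}
\|v\|^2_{L^2(\Omega)}=\cH^n(\omega)\,\ell^{\mu+1}(1+o(1)).
\end{equation}

By \eqref{rec}, the terms of orders $\eta^{-1},\dots,\eta^{K-1}$ in $(\cA_\eta-\cE\cI)U$ cancel. By \eqref{taylor} and the rapid decay of the $u_k$, what remains has $\cX^*$-norm at most $C\eta^K(1+s)^{-\mu}$. The factor $\chi(\ell s)$ commutes with all our operators except $\cM$. The commutator $[\cM,\chi(\ell s)]$ is a first-order expression in $D$ and $T$ with uniformly bounded coefficients. It is supported in $s\ge c/\ell$, so it obeys the same bound when applied to $U$. Thus
\[
\big\|(\cA_\eta-\cE\cI)\big(\chi(\ell s)U\big)\big\|_{\cX^*}\le C\eta^K(1+s)^{-\mu}.
\]

Let $\tilde v\in W^{1,2}(\Omega)$ vanish near the tip. We apply \eqref{weak} to $v$ and $\chi_1\tilde v$, noting that $\chi_1=1$ near the support of $v$. The Cauchy--Schwarz inequality, \eqref{hardy2} and \eqref{norm} give
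\begin{equation}\label{res}
\big|\ell^2r_\alpha(v,\tilde v)-\cE\,(v,\tilde v)_{L^2(\Omega)}\big|\le C\eta^K\ell^{\frac{\mu+3}2}\|\tilde v\|_{W^{1,2}(\Omega)}\le C\eta^K\|v\|_{L^2(\Omega)}\,\ell\|\tilde v\|_{W^{1,2}(\Omega)}.
\end{equation}
By density this holds for all $\tilde v\in W^{1,2}(\Omega)$. By \eqref{double} and by Theorem~\ref{thm2} applied at $2\alpha$, there is $C_0$ such that for large $\alpha$
\[
\ell^2\|\tilde v\|^2_{W^{1,2}(\Omega)}\le2\big(\ell^2r_\alpha(\tilde v,\tilde v)+C_0\|\tilde v\|^2_{L^2(\Omega)}\big).
\]

Put $\Lambda_i:=\ell^2\lambda_i(R^\Omega_\alpha)$, and let $y_i$ be the coefficients of $v$ in an orthonormal eigenbasis of $R^\Omega_\alpha$. Taking the supremum over $\tilde v$ in \eqref{res}, we obtain
\[
\sum_i\frac{(\Lambda_i-\cE)^2}{\Lambda_i+C_0}\,y_i^2\le C\eta^{2K}\sum_iy_i^2.
\]
So $(\Lambda_i-\cE)^2\le C\eta^{2K}(\Lambda_i+C_0)$ for some $i$. As $\cE$ is bounded, this implies $|\Lambda_i-\cE|\le C\eta^K$. Now $\cE\to E_j$, whereas Theorem~\ref{thm2} gives $\Lambda_{j+1}\to E_{j+1}>E_j$ and, for $j>1$, $\Lambda_{j-1}\to E_{j-1}<E_j$. Hence $i=j$ for large $\alpha$, and
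\[
\lambda_j(R^\Omega_\alpha)=\ell^{-2}\sum_{k=0}^{K-1}e_k\eta^k+O(\ell^{-2}\eta^K).
\]
This is \eqref{main}, and Theorem~\ref{thm1} is proved.

\begin{proof}[Proof of Corollary~\ref{cor1}]
The domain $\Omega$ is almost Lipschitz. By Theorem~\ref{thm1} applied to $\omega$, we have $\lambda_1(R^\omega_\beta)\sim-c\beta^{2/(2-p)}$. If $p\ge q$, then \eqref{cs1} shows that \eqref{hyp} fails, and we conclude by Theorem~\ref{thm2}.

Let $p<q$. On $(a,1)\times\omega$ both $DF$ and its inverse are bounded. So if $v$ vanishes in $\Omega_a$ and $u:=v\circ F$, then
\[
\int_{\partial\Omega}v^2\dd\cH^{d-1}\le C\int_a^1\bav{u^2}\dd s+C\|u(1,\cdot)\|_\omega^2.
\]
We estimate the first term by the lower bound for $R^\omega_{C\alpha}$ on each slice, and the second by the one-dimensional trace inequality in $s$. This gives $N_a(\alpha)=O(\alpha^{2/(2-p)}+\alpha^2)$, and \eqref{hyp} follows.
\end{proof}

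\section{Proof of Theorem~\ref{thm3} (uniform estimate)}\label{sec6}

Now $\varphi_\pm=\varphi$, $b=\varphi'$, $V=A/\varphi$ and $m=\cH^n(\omega)\varphi^n$. By assumption $\varphi/s$ is non-decreasing and $\varphi/s^2$ is non-increasing. In this section $\ell\in(0,\delta)$ is a parameter to be chosen, and $\varphi_\ell(s):=\varphi(\max\{s,\ell\})$.

\begin{lemma}\label{lem-loc}
For all $f\in\cD_m$ one has
\[
\int_0^\delta\frac m\varphi f^2\dd s\le\frac{8\ell^2}{\varphi(\ell)}\|f'\|_m^2+36\int_0^\delta\frac m{\varphi_\ell}f^2\dd s.
\]
\end{lemma}

\begin{proof}
Let $\chi$ equal $1$ on $(0,\ell/2]$ and decrease linearly to $0$ on $[\ell/2,\ell]$. Since $m/\varphi$ is non-decreasing, we can apply \eqref{hardy0} to $\chi f$ with $g=m/\varphi$ and $G=sm/\varphi$. This gives
\[
\int_0^{\ell/2}\frac m\varphi f^2\dd s\le4\int_0^\ell m\frac{s^2}\varphi\big((\chi f)'\big)^2\dd s\le\frac{8\ell^2}{\varphi(\ell)}\int_0^\ell m\Big(f'^2+\frac4{\ell^2}f^2\Big)\dd s.
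\]
On $(\ell/2,\delta)$ we use $\varphi\ge\varphi_\ell/4$.
\end{proof}

Letting $\ell\to0$ we obtain \eqref{P}. Since $N(\alpha)\le C(1+\alpha^2)$, Lemma~\ref{lem-cs} gives $Q(\beta)\le C\beta^2$ for all $\beta>0$, and hence $M(\alpha)\le C\alpha^2$. By Lemma~\ref{lem-comp}, the estimate \eqref{unif} is reduced to the following statement.

\begin{lemma}
For large $\alpha$ and all $j$ one has $\min\{\lambda_j(H_{\alpha,\tau_0}),0\}\ge\min\{\lambda_j(H_\alpha),0\}-C\alpha^2$.
\end{lemma}

\begin{proof}
Choose $\ell$ with $\varphi(\ell)/\ell^2=C_1\alpha$, where $C_1$ is a large constant. Lemma~\ref{lem-loc} then gives, for all $g\in\cD_m$ and $\tau\in[0,\tau_0]$,
\begin{equation}\label{coer}
c\int_0^\delta m\Big(g'^2+\frac\alpha\varphi g^2\Big)\dd s\le h_{\alpha,\tau}(g,g)+C\int_0^\delta m\Big(\frac\alpha{\varphi_\ell}+\alpha^2\Big)g^2\dd s.
\end{equation}
The weight $\theta(s):=\varphi_\ell(s)/\max\{s,\ell\}$ satisfies
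\[
\frac b2\le\theta\le C,\qquad|\theta'|\le C_1\alpha,\qquad\frac{\theta^2}{\varphi_\ell}\le C_1\alpha.
\]
Let $f$ be a normalized eigenfunction of $H_{\alpha,\tau}$ with an eigenvalue $\lambda\le0$. Testing the equation with $\theta^2f$, we get
\[
h_{\alpha,\tau}(\theta f,\theta f)=\lambda\|\theta f\|_m^2+\int_0^\delta\frac{m\,\theta'^2f^2}{1+\tau b^2}\dd s\le C_1^2\alpha^2.
\]
So for $g=\theta f$ the right-hand side of \eqref{coer} is at most $C\alpha^2$. Since $\theta^2f'^2\le2g'^2+2\theta'^2f^2$, it follows that
\begin{equation}\label{apriori}
\int_0^\delta mb^2\big(f'^2+\alpha Vf^2\big)\dd s\le C\alpha^2.
\end{equation}

The forms $h_{\alpha,\tau}$ have a common domain and depend analytically on $\tau$, and all eigenvalues are simple. Hence $\lambda_j(H_{\alpha,\tau})$ is analytic in $\tau$, and its derivative is given by the Hellmann--Feynman formula \cite[Ch.~VII, \S4]{K}:
\[
\frac{\mathrm d}{\mathrm d\tau}\lambda_j(H_{\alpha,\tau})=-\int_0^\delta m\Big[\frac{b^2f'^2}{(1+\tau b^2)^2}+\big(\alpha b^2V+\alpha^2\big)f^2\Big]\dd s,
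\]
where $f$ is the corresponding normalized eigenfunction. By \eqref{apriori}, the function $\tau\mapsto\min\{\lambda_j(H_{\alpha,\tau}),0\}$ has Lipschitz constant at most $C\alpha^2$ on $[0,\tau_0]$.
\end{proof}

Let now $\varphi(s)=s^q$. By scaling, the negative eigenvalues of the form $\int_0^\infty s^\mu(f'^2-A\alpha s^{-q}f^2)\dd s$ on $\cD$ are $\Lambda_j:=E_j(A\alpha)^{2/(2-q)}$. Extension by zero gives $\Lambda_j\le\min\{\lambda_j(H_\alpha),0\}$. The IMS formula with $\chi_1,\chi_2$, together with $A\alpha s^{-q}\le C\alpha$ for $s\ge\delta/3$, gives $\Lambda_j\ge\min\{\lambda_j(H_\alpha),0\}-C\alpha$ for $\alpha\ge1$. So \eqref{unif2} follows from \eqref{unif}, and Theorem~\ref{thm3} is proved.

\begin{proof}[Proof of Corollary~\ref{cor2}]
We have $s\varphi'/\varphi=2-\beta/|\log s|$, so Theorem~\ref{thm3} applies after decreasing $\delta$. Also $sm'/m\to2n$. Put
\[
\kappa:=\frac{(2n-1)^2}4,\qquad y:=\Big(\frac{A\alpha}\kappa\Big)^{1/\beta},\qquad\ell:=e^{-\theta y},
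\]
with a fixed $\theta>0$. Then $\alpha^2=o(\ell^{-2})$ and $\alpha s^2V(s)=\kappa(y/|\log s|)^\beta$.

Let $\theta>1$. On $(0,\ell)$ we have $\alpha V\le\kappa\theta^{-\beta}s^{-2}$. By \eqref{hardy}, for large $\alpha$ the form $h_{\alpha,0}$ is non-negative on functions supported in $(0,\ell]$. On $(\ell/2,\delta)$ we have $\alpha V\le C\ell^{-2}$. An IMS partition on the scale $\ell$ gives $\lambda_1(H_\alpha)\ge-C\ell^{-2}$.

Let $\theta<1$. After the rescaling $s=\ell\sigma$ used in Lemma~\ref{lem-lim}, the forms converge on $C_c^\infty(0,\infty)$ to
\[
\int_0^\infty\sigma^{2n}\big(f'^2-\kappa\theta^{-\beta}\sigma^{-2}f^2\big)\dd\sigma.
\]
Since $\kappa$ is the sharp Hardy constant for the weight $\sigma^{2n}$, this form is negative for some $f\in C_c^\infty(0,\infty)$. It is then negative definite on the span of $j$ dilations of $f$ with disjoint supports. Hence $\lambda_j(H_\alpha)\le-c\ell^{-2}$ for large $\alpha$.

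We combine both bounds with \eqref{unif} and let $\theta\to1$. This gives $\log|\lambda_j(R^\Omega_\alpha)|\sim2y$.
\end{proof}

\end{document}
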